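\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{A Short Count of the Common Tangents to $2n-2$ Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sottile and Theobald that, for
$n\ge3$, the largest finite number of complex lines tangent to $2n-2$ spheres
in $\R^n$ is $3\cdot2^{n-1}$, and that unit spheres attain it with real lines.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns an enumerative question about lines and spheres.

\medskip

\begin{description}
\item[Given] Spheres $(x-c_i)^2=r_i^2$, where $c_i\in\R^n$ and $r_i>0$ for
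  $i=1,\ldots,2n-2$. \smallskip
\item[Question] How many lines can touch all of them, if only finitely many do?
\end{description}

\medskip

Lines in $n$-space depend on $2n-2$ parameters, which explains the number of
spheres. The question arises in the computation of smallest enclosing
cylinders (see~\cite{BT}). Macdonald, Pach, and Theobald~\cite{MPT} answered it
for unit spheres in dimension~3.

\begin{prop}\label{prop:MPT}
The maximum number of real lines tangent to four unit spheres in $\R^3$ with
noncollinear centers is $12$.
\end{prop}

Sottile and Theobald~\cite[Theorem~2]{ST} then treated arbitrary radii in all
dimensions. Our purpose is to give a simpler proof of their result.

\begin{thm}\label{thm:main}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] If $2n-2$ spheres in $\R^n$ have finitely many common tangent lines
  in $\C^n$, then they have at most $3\cdot2^{n-1}$.
\item[(b)] Some $2n-2$ unit spheres, whose centers affinely span $\R^n$, have
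  exactly $3\cdot2^{n-1}$ common tangent lines in $\C^n$, all of them real.
\end{enumerate}
\end{thm}

In~\cite{ST}, part~(a) is stated for centers that affinely span $\R^n$, and
other centers are reached afterwards by perturbation. The proof describes a
line by a point $p$ and a direction $v$, selects a basis among the centers,
solves for $p$ as a rational function of $v$, and clears denominators before
applying B\'ezout's Theorem. The accounts in~\cite{So} and, for $n=3$,
in~\cite{ST2} follow this route. For $n=3$ the count can also be obtained from
excess intersection theory (see~\cite[Section~5]{ST} and~\cite{Mo}).
For part~(b), the paper~\cite{ST} takes the case $n=3$ from
Proposition~\ref{prop:MPT}. For $n\ge4$ it solves a two-parameter family of
systems by successive elimination, derives inequalities under which the
resulting radicals are real, and checks that these inequalities are compatible.
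Megyesi~\cite{Me} found other spheres with $3\cdot2^{n-1}$ real common
tangents; their centers lie in a hyperplane, and all radii but one are equal.

Two observations remove most of this work. For~(a), there is no need to solve
for $p$. Replacing its coordinates by shifted squares makes the B\'ezout bound
sharp, wherever the centers lie. For~(b), we place all centers at the same
distance from the origin. The equations then prescribe the elementary symmetric
functions of $nv_1^2,nv_2^2,nv_3^2$, and for a suitable radius they say that
these numbers are $0,1,2$ in some order. This lists the tangents for all
$n\ge3$ at once, with no case distinction and no inequalities.

The coordinates $(p,v)$ and the subtraction of one tangency equation from the
others come from~\cite{MPT,ST}. Substituting powers for variables is the
familiar way to derive a weighted B\'ezout bound from the ordinary one. Our
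configuration belongs to the family in~\cite[Section~3]{ST}, where the
formula~\eqref{eq:p} for $p$ and the equation $v_1v_2v_3=0$ also appear. Unit
direction vectors are used for tetrahedra in~\cite{BT,Pe}, and symmetric
polynomials for regular simplices in~\cite{BT}.

Sections~\ref{sec:bound} and~\ref{sec:real} prove parts~(a) and~(b), quoting
only B\'ezout's Theorem. Section~\ref{sec:general}, which is not needed for
Theorem~\ref{thm:main}, deduces the count for general spheres and recovers the
whole family of~\cite{ST}.

\section{Polynomial Formulation with Arbitrary Centers}\label{sec:bound}

On $\C^n$ we use the bilinear form $x\cdot y=\sum_j x_jy_j$ and abbreviate
$x\cdot x$ to $x^2$. The line $\{p+tv: t\in\C\}$, where $v\ne0$, is
\emph{tangent} to the sphere with center $c$ and radius $r$ when the
discriminant of $(p+tv-c)^2-r^2$ with respect to $t$ vanishes:
\begin{equation}\label{eq:disc}
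  [v\cdot(p-c)]^2\ =\ v^2\,\bigl((p-c)^2-r^2\bigr)\,.
\end{equation}
For a real line, this says that its distance from $c$ is $r$.

Suppose that a common tangent has $v^2=0$. By~\eqref{eq:disc}, the hyperplane
$v\cdot x=v\cdot p$ contains all the centers, and the line with direction $v$
through any of its points is again a common tangent. As $n\ge3$, there are
infinitely many such lines. Thus $v^2=0$ cannot occur if the common tangents
are finite in number, nor if the centers affinely span $\R^n$.

A line with $v^2\ne0$ has exactly two representations $(p,\pm v)$ with $v^2=1$
and $p\cdot v=0$. For these, condition~\eqref{eq:disc} for the $i$th sphere is
the vanishing of
\[
  f_i\ :=\ p^2-2\,p\cdot c_i-(v\cdot c_i)^2+c_i^2-r_i^2\,.
\]
So in either of the two situations above, the solutions $(p,v)\in\C^{2n}$ of
\begin{equation}\label{eq:system}
  v^2=1\,,\qquad p\cdot v=0\,,\qquad f_1=\cdots=f_{2n-2}=0
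\end{equation}
correspond two-to-one to the common tangents.

We use B\'ezout's Theorem in the following form~\cite[\S12.3]{Fu}:
\emph{if $m$ polynomials of degrees at most $d_1,\ldots,d_m\ge1$ have finitely
many common zeroes in $\C^m$, then they have at most $d_1\cdots d_m$, even when
these are counted with multiplicity.}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(a)}]
Let $N$ be the number of common tangents, so that~\eqref{eq:system} has $2N$
solutions. For $i\ge2$, replace $f_i$ by $f_i-f_1$, which cancels the term
$p^2$. Choose $s\in\C$ different from every coordinate $p_j$ of every solution,
and substitute
\[
  p_j\ =\ s+q_j^2\,,\qquad 1\le j\le n\,.
\]
Each solution $(p,v)$ gives exactly $2^n$ solutions $(q,v)$. In the variables
$(q,v)$, the polynomials $v^2-1$, $p\cdot v$, and $f_1$ have degrees $2$, $3$,
and $4$, and the $2n-3$ differences $f_i-f_1$ have degree at most~$2$. Hence
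\begin{equation}\label{eq:bezout}
  2^n\cdot2N\ \le\ 2\cdot3\cdot4\cdot2^{2n-3}\,,
\end{equation}
that is, $N\le3\cdot2^{n-1}$.
\end{proof}

\section{Real Tangents}\label{sec:real}

Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$. As centers we take the
four vertices
\[
  \eps_1e_1+\eps_2e_2+\eps_3e_3\,,\qquad \eps_k=\pm1,\quad \eps_1\eps_2\eps_3=1\,,
\]
of a regular tetrahedron, together with the $2n-6$ points $\pm\sqrt3\,e_j$ for
$4\le j\le n$. These $2n-2$ points affinely span $\R^n$, and each satisfies
$c^2=3$.

\begin{thm}\label{thm:real}
Let $n\ge3$, and give all these spheres the radius $r$, where
$r^2=3-\frac3n+\frac2{n^2}$. Then $(p,v)\in\C^{2n}$ solves~\eqref{eq:system} if
and only if
\begin{equation}\label{eq:p}
  p\ =\ -(v_2v_3,\ v_1v_3,\ v_1v_2,\ 0,\ldots,0)
\end{equation}
and
\begin{equation}\label{eq:v}
  \{nv_1^2,\,nv_2^2,\,nv_3^2\}=\{0,1,2\}\,,\qquad nv_j^2=1\quad(4\le j\le n)\,.
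\end{equation}
\end{thm}

There are $3!\cdot2^{n-1}$ vectors $v$ satisfying~\eqref{eq:v}: choose an
ordering of $0,1,2$ and a sign for each of the $n-1$ nonzero coordinates. All
are real, and so are the corresponding points $p$. Thus there are exactly
$3\cdot2^{n-1}$ common tangents, all real. Dilating by $1/r$ gives
Theorem~\ref{thm:main}\,(b).

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Put $\lambda:=p^2+3-r^2$. The equations $f_i=0$ say that
$(v\cdot c)^2+2\,p\cdot c$ equals $\lambda$ at every center $c$.
At $c=\pm\sqrt3\,e_j$, this expression is $3v_j^2\pm2\sqrt3\,p_j$.
At a vertex of the tetrahedron, each $\eps_k$ is the product of the other two,
so the expression is
\[
  v_1^2+v_2^2+v_3^2+2\eps_1(p_1+v_2v_3)+2\eps_2(p_2+v_1v_3)+2\eps_3(p_3+v_1v_2)\,.
\]
An affine function of $(\eps_1,\eps_2,\eps_3)$ equals $\lambda$ at the four
vertices of a tetrahedron exactly when it is the constant $\lambda$. Therefore
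the equations $f_i=0$ are equivalent to~\eqref{eq:p} together with
\[
  v_1^2+v_2^2+v_3^2=\lambda\,,\qquad 3v_j^2=\lambda\quad(4\le j\le n)\,.
\]
Given these, we have $p\cdot v=-3v_1v_2v_3$ and $v^2=n\lambda/3$. So $v^2=1$
means $\lambda=3/n$, which by the choice of $r$ means $p^2=2/n^2$. The
system~\eqref{eq:system} is thus equivalent to~\eqref{eq:p} together with
$nv_j^2=1$ for $j\ge4$ and
\begin{equation}\label{eq:sym}
  v_1^2+v_2^2+v_3^2=\frac3n\,,\quad\
  v_1^2v_2^2+v_1^2v_3^2+v_2^2v_3^2=\frac2{n^2}\,,\quad\
  v_1v_2v_3=0\,.
\end{equation}
These three equations say precisely that
\[
  (t-nv_1^2)(t-nv_2^2)(t-nv_3^2)\ =\ t^3-3t^2+2t\ =\ t(t-1)(t-2)\,.\qedhere
\]
\end{proof}

\begin{rem}
Symmetry explains why this example meets the bound. The centers are permuted by
the reflection group of type $D_3\times A_1^{n-3}$, which acts by permutations
and even sign changes on the first three coordinates and by sign changes on the
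others. Its basic invariants are the left sides of~\eqref{eq:sym} and
$v_4^2,\ldots,v_n^2$, and the vectors~\eqref{eq:v} form one free orbit. The
order of a finite reflection group is the product of the degrees of its basic
invariants~\cite[\S3.9]{Hu}, here $2\cdot4\cdot3\cdot2^{n-3}=3\cdot 2^n$.
For $n=3$, transitivity on the tangents was noted in~\cite[Section~3]{ST}.
\end{rem}

\section{Other Centers and Radii}\label{sec:general}

The count for general spheres, also due to~\cite{ST}, follows from the two
preceding sections.

\begin{cor}
For $n\ge3$ and for centers and radii outside a proper algebraic subset, $2n-2$
spheres in $\R^n$ have exactly $3\cdot2^{n-1}$ complex common tangent lines.
\end{cor}

\begin{proof}
Regard the $c_i$ and $r_i$ as complex parameters. The pairs $(p,v)$ with
$v^2=1$ and $p\cdot v=0$ form a variety of dimension $2n-2$, and such a pair
together with the centers determines each $r_i$ up to sign. So the variety of
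all $(p,v,c,r)$ satisfying~\eqref{eq:system} has the same dimension as the
parameter space. Consequently, outside a proper algebraic subset $Z$ of that
space, the system has a constant finite number $D$ of solutions. Since
$2n-2\ge n+1$, we may enlarge $Z$ to contain all parameters whose centers do
not affinely span.

For the spheres of Theorem~\ref{thm:real}, equality holds
in~\eqref{eq:bezout}, so every solution $(q,v)$ is simple. As no $q_j$
vanishes, every solution $(p,v)$ is simple too. By the implicit function
theorem, the system has at least $3\cdot2^n$ solutions for all nearby real
parameters. Some of these parameters lie outside $Z$, and so $D=3\cdot2^n$ by
Theorem~\ref{thm:main}\,(a).
\end{proof}

\begin{rem}
The family in~\cite[Section~3]{ST} has $n\ge4$, an arbitrary common radius $r$,
and centers $\pm ae_j$ with $a>0$ in place of $\pm\sqrt3\,e_j$. In the proof of
Theorem~\ref{thm:real}, the equation $3v_j^2=\lambda$ then becomes
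$a^2v_j^2=\lambda+a^2-3$. Set $\gamma=a^2(n-1)/(a^2+n-3)$. Now $v^2=1$ means
$\lambda=3-\gamma$, and~\eqref{eq:v} is replaced by
$v_j^2=(a^2-2)/(a^2+n-3)$ for $j\ge4$ and
\[
  (t-v_1^2)(t-v_2^2)(t-v_3^2)\ =\ t\,\bigl(t^2-(3-\gamma)\,t+r^2-\gamma\bigr)\,.
\]
Hence there are $3\cdot2^{n-1}$ common tangents when $a^2\ne2$ and this cubic
has distinct roots. They are all real when $a^2>2$, $\gamma<3$, and
$0<r^2-\gamma<\frac14(3-\gamma)^2$. These are the inequalities found
in~\cite{ST}.
\end{rem}

\begin{thebibliography}{10}

\bibitem{BT}
R.~Brandenberg and T.~Theobald, \emph{Algebraic methods for computing smallest
enclosing and circumscribing cylinders of simplices}, arXiv:math/0211344.

\bibitem{Fu}
W.~Fulton, \emph{Intersection Theory}, Springer-Verlag, 1984.

\bibitem{Hu}
J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge
University Press, 1990.

\bibitem{MPT}
I.~G.~Macdonald, J.~Pach, and T.~Theobald, \emph{Common tangents to four unit
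balls in $\R^3$}, Discrete Comput. Geom. \textbf{26} (2001), 1--17.

\bibitem{Me}
G.~Megyesi, \emph{Configurations of $2n-2$ quadrics in $\R^n$ with
$3\cdot2^{n-1}$ common tangent lines}, Discrete Comput. Geom. \textbf{28}
(2002), 405--409.

\bibitem{Mo}
P.~Mondal, \emph{Breaking the symmetry in excess intersection and counting
solutions of systems of polynomials}, arXiv:2502.18276.

\bibitem{Pe}
M.~Petitjean, \emph{About the algebraic solutions of smallest enclosing
cylinders problems}, arXiv:1008.5259.

\bibitem{So}
F.~Sottile, \emph{Enumerative real algebraic geometry}, arXiv:math/0107179.

\bibitem{ST}
F.~Sottile and T.~Theobald, \emph{Lines tangent to $2n-2$ spheres in $\R^n$},
Trans. Amer. Math. Soc. \textbf{354} (2002), 4815--4829; arXiv:math/0105180.

\bibitem{ST2}
F.~Sottile and T.~Theobald, \emph{Line problems in nonlinear computational
geometry}, arXiv:math/0610407.

\end{thebibliography}

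\end{document}
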